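\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rs}{{\restriction}}

\begin{document}

\begin{frontmatter}

\title{A $\kappa$-Fr\'{e}chet--Urysohn locally convex space with the property $(K)$ need not be Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a recent article by Gabriyelyan, Osipov and Reznichenko asserts that $\kappa$-Fr\'{e}chet--Urysohn topological vector spaces with the property $(MK)$ are Baire. We show that this theorem is false, so that it has no proof, simpler or otherwise, at its stated strength. In $\mathrm{ZFC}$, we construct a sequentially complete $\kappa$-Fr\'{e}chet--Urysohn locally convex space with the property $(K)$ which is a countable union of closed nowhere dense convex cones. We then give short direct proofs of two corrected versions. Under the original hypotheses, every countable closed cover has a member $F$ such that $F-F$ is somewhere dense. If the property $(\alpha_4)$ is added to the hypotheses, then the space is Baire.
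\end{abstract}

\end{frontmatter}


\section{Introduction}


By the Baire category theorem, a complete metrizable topological vector space (tvs) is a Baire space. Both hypotheses can be relaxed, and this article is concerned with how far. All vector spaces below are real, all topologies are Hausdorff, ``lcs'' stands for ``locally convex space'', and $\NN=\{1,2,\dots\}$. A tvs $E$ fails to be Baire exactly when it is meager in itself, because $E=\bigcup_n nV$ for each neighborhood $V$ of zero.

We first recall the substitutes for completeness. The property $(K)$ is classical, and the property $(MK)$ was introduced in \cite{GOR}.

\begin{definition}
Let $E$ be a tvs. A null sequence in $E$ is a {\em $K$-sequence} if each of its subsequences has a further subsequence $(y_k)_k$ with $\sum_k y_k$ convergent in $E$. A sequence $(x_n)_n$ is {\em Mackey null} if $a_nx_n\to0$ for some positive numbers $a_n$ increasing to infinity. The space $E$ has the {\em property $(K)$} (respectively, $(MK)$) if all its null (respectively, Mackey null) sequences are $K$-sequences. A subspace $L$ of $E$ has the {\em relative property $(MK)$} if all Mackey null sequences of $L$ are $K$-sequences in $E$.
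\end{definition}

Mackey null sequences are null, so $(K)$ implies $(MK)$. Next come the substitutes for metrizability.

\begin{definition}
A space $X$ is {\em Fr\'{e}chet--Urysohn} if every point in the closure of a set $A\subseteq X$ is the limit of a sequence from $A$. It is {\em $\kappa$-Fr\'{e}chet--Urysohn} if this holds for all open sets $A$. It has the {\em property $(\alpha_4)$} if, whenever sequences $\xi_1,\xi_2,\dots$ converge to the same point, some sequence converging to that point meets $\xi_n$ for infinitely many $n$.
\end{definition}

Burzyk, Kli\'{s} and Lipecki \cite{BKL} showed that metrizable spaces with the property $(K)$ are Baire, and Foged \cite{Foged} extended this to Fr\'{e}chet--Urysohn groups; see also Burzyk \cite{Burzyk}. K\c{a}kol and S\'{a}nchez Ruiz obtained the Baire property for sequentially complete Fr\'{e}chet--Urysohn lcs (see \cite[Theorem~1.6]{GOR}). As a common generalization for vector spaces, Gabriyelyan, Osipov and Reznichenko stated the following.

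\begin{assertion}[{\cite[Theorems 3.2 and 1.10]{GOR}}] \label{a:GOR}
Let $L$ be a dense linear subspace of a tvs $E$. If $L$ is $\kappa$-Fr\'{e}chet--Urysohn and has the relative property $(MK)$, then $E$ is Baire. In particular, this holds for $L=E$.
\end{assertion}

Our original aim was to simplify the proof of Assertion \ref{a:GOR}. This cannot be done, because the assertion is false already for $L=E$. The counterexample is our main result.

\begin{theorem} \label{t:example}
There is an lcs $E$ such that:
\begin{enumerate}
\item[{\rm(i)}] $E$ is sequentially complete and has the property $(K)$, hence also $(MK)$;
\item[{\rm(ii)}] $E$ is $\kappa$-Fr\'{e}chet--Urysohn;
\item[{\rm(iii)}] $E$ is a countable union of closed nowhere dense convex cones, so it is not Baire.
\end{enumerate}
\end{theorem}

Let us locate the gap in the proof of \cite[Theorem~3.2]{GOR}. That proof produces a closed, balanced and absorbing set $B$, a number $m$, a finite set $M$, and a $K$-sequence contained in $mB+M$. From the facts that $B$ is absorbing and $M$ is finite, it infers that the sequence lies in a multiple of $B$. The inference is valid for convex $B$, but $B$ need not be convex, even if $E$ is an lcs. Without convexity the inference fails in the plane. The set
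\[
B=\{(s,t)\in\IR^2: |t|\geq s^2 \mbox{ or } t=0\}
\]
is closed, balanced and absorbing, and the $K$-sequence $y_n=(n^{-1},n^{-3})$ lies in $B+(0,-1)$. However, $y_n\in kB$ only if $k\geq n$.

The assertion can be repaired either by weakening its conclusion or by adding a hypothesis.

\begin{theorem} \label{t:correct}
Let $L$ be a dense $\kappa$-Fr\'{e}chet--Urysohn linear subspace of a tvs $E$, and assume that $L$ has the relative property $(MK)$.
\begin{enumerate}
\item[{\rm(i)}] If closed sets $F_1,F_2,\dots$ cover $E$, then some $\overline{F_i-F_i}$ has nonempty interior.
\item[{\rm(ii)}] If $L$ also has the property $(\alpha_4)$, then $E$ is Baire.
\end{enumerate}
\end{theorem}

In Section \ref{sec:sequences} we build a linear subspace of $\IR^\NN$ which is meager but contains many images of $\ell_1$. It rests on the standard device of an unbounded chain of functions, see \cite{vD}. In Section \ref{sec:example} we prove Theorem \ref{t:example} by adding further coordinates, read off from a matrix which realizes every countable pattern. This matrix is a variant of a Korovin mapping \cite{RT}. The idea of using such coordinates to remove unwanted bounded sequences is taken from \cite[Example~4.7]{GOR}. Here the rows of the matrix do that job, while its columns supply the null sequences needed for (ii).

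Theorem \ref{t:correct} is proved in Section \ref{sec:positive}. The tools there are known: a gliding hump lemma modelled on \cite[Theorem~1]{Burzyk}, and the translation argument of Nyikos \cite{Nyikos}, which is also used in \cite[Theorem~3.1]{GOR}. Part (ii) is a modest extension, for vector spaces, of the theorem of Foged, along the lines of \cite{Foged,Burzyk}. In Section \ref{sec:consequences} we discuss which consequences of Assertion \ref{a:GOR} survive. The proofs of Theorems \ref{t:example} and \ref{t:correct} use no result of \cite{GOR}.


\section{A linear space of sequences which tend to infinity} \label{sec:sequences}


This section prepares the coordinates that will make our space meager. For functions $f,g:\NN\to\IR$, we write $f\leq^* g$ if $f(j)\leq g(j)$ for all large $j$. Powers of functions are taken pointwise.

\begin{lemma} \label{l:chain}
There is a set $H$ of strictly increasing functions $\NN\to\NN$ such that:
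\begin{enumerate}
\item[{\rm(i)}] the relation $g\prec h$, defined by $g^2\leq^* h$, is a strict linear order on $H$;
\item[{\rm(ii)}] for every $f:\NN\to\IR$, some $h\in H$ satisfies $f(n)\leq h(n)$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\prec$ is a strict partial order on the set of all strictly increasing functions $\NN\to\NN$. Let $H$ be a maximal chain. If (ii) fails for $f$, then $h\leq^* f$ for all $h\in H$. Any strictly increasing $g\geq f^2$ then satisfies $h\prec g$ for all $h\in H$, contrary to maximality.
\end{proof}

Fix such a set $H$ and an enumeration $(q_k)_{k\in\NN}$ of $\bigcup_{m\in\NN}\QQ^m$. Let $(e_k)_k$ be the unit vectors of $\ell_1$. For $y\in\IR^\NN$, put $y\rs m=(y(1),\dots,y(m))$.

\begin{proposition} \label{p:operators}
There are continuous linear operators $T_h:\ell_1\to\IR^\NN$, $h\in H$, such that:
\begin{enumerate}
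\item[{\rm(i)}] if $q_k\in\QQ^m$ and $|q_k(j)|\leq h(j)$ for all $j\leq m$, then $T_he_k\rs m=q_k$;
\item[{\rm(ii)}] each nonzero sequence in the linear span of $\bigcup_{h\in H}T_h(\ell_1)$ tends to $+\infty$ or to $-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $h\in H$ and $k,j\in\NN$, set
\[
t_{h,k}(j):=\begin{cases}
q_k(j), & \mbox{if $q_k(j)$ is defined and $|q_k(j)|\leq h(j)$},\\
h(j)^{1+1/k}, & \mbox{otherwise}.
\end{cases}
\]
Then $|t_{h,k}(j)|\leq h(j)^{1+1/k}$ for all $j$. Hence $T_hv(j):=\sum_k v(k)\,t_{h,k}(j)$ defines a linear operator with
\begin{equation} \label{equ:upper}
|T_hv(j)|\leq \|v\|\, h(j)^2 \qquad (v\in\ell_1,\ j\in\NN).
\end{equation}
Thus $T_h$ is continuous, and (i) holds by definition.

To prove (ii), write a nonzero element of the span as $y=T_hv+\sum_{i=1}^r T_{g_i}v_i$, where $r\geq0$, $v\neq0$ and $g_i\prec h$ for all $i$. Let $k$ be the least index with $v(k)\neq0$. For large $j$ we have $t_{h,k}(j)=h(j)^{1+1/k}$ and $g_i(j)^2\leq h(j)$. Using (\ref{equ:upper}) for the $g_i$, we obtain
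\[
\big|y(j)-v(k)\,h(j)^{1+1/k}\big|\leq \|v\|\,h(j)^{1+1/(k+1)}+h(j)\sum_{i=1}^r\|v_i\| .
\]
Since $h(j)\to\infty$, it follows that $y(j)/h(j)^{1+1/k}\to v(k)\neq 0$.
\end{proof}


\section{A meager $\kappa$-Fr\'{e}chet--Urysohn space with the property $(K)$} \label{sec:example}


In this section we prove Theorem \ref{t:example}. We use Schur's theorem in the following form: {\em every weakly Cauchy sequence in $\ell_1$ converges in norm} (see \cite[Section~2.3]{AK}). The cardinal $\cc=2^{\aleph_0}$ is identified with the set of smaller ordinals.

\begin{lemma} \label{l:matrix}
There are functions $h_\gamma\in H$, $\gamma<\cc$, and a symmetric map $a:\cc\times\cc\to\ell_\infty$ with the following property. For every $h\in H$, every countable $S\subseteq\cc$ and every $u:S\to\ell_\infty$, there is $\gamma<\cc$ such that
\[
h_\gamma=h \quad\mbox{ and }\quad a(\gamma,\beta)=a(\beta,\gamma)=u(\beta) \;\mbox{ for all } \beta\in S.
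\]
\end{lemma}

\begin{proof}
There are $\cc^{\aleph_0}=\cc$ such pairs $(h,u)$. List them as $(h_\gamma,u_\gamma)_{\gamma<\cc}$, with each pair occurring $\cc$ times. If $\beta<\gamma$ and $u_\gamma(\beta)$ is defined, put $a(\gamma,\beta)=a(\beta,\gamma):=u_\gamma(\beta)$. Let all other values of $a$ be zero. As $\cc$ has uncountable cofinality, a pair $(h,u)$ with $u$ defined on $S$ occurs at some index $\gamma>\sup S$, and this $\gamma$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $E$ be the vector space of all finitely supported maps $x:\cc\to\ell_1$. Denote by $e_{\gamma,k}\in E$ the map which equals $e_k$ at $\gamma$ and vanishes elsewhere. Define a linear operator $T:E\to\IR^\NN$ and linear functionals $f_\alpha$, $\alpha<\cc$, by
\[
Tx:=\sum_{\gamma<\cc}T_{h_\gamma}\big(x(\gamma)\big) \quad\mbox{ and }\quad f_\alpha(x):=\sum_{\gamma<\cc}\big\langle a(\alpha,\gamma),x(\gamma)\big\rangle .
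\]
Give $E$ the weakest topology in which $T$ and all $f_\alpha$ are continuous. It is locally convex, and a base at zero is formed by the sets
\[
W(m,A,\e):=\big\{x\in E: |Tx(j)|<\e \mbox{ for } j\leq m,\;\; |f_\alpha(x)|<\e \mbox{ for }\alpha\in A\big\},
\]
where $m\in\NN$, $A\subseteq\cc$ is finite and $\e>0$.

For $S\subseteq\cc$, let $E_S$ consist of the elements of $E$ supported in $S$. If $S$ is countable and $u:S\to\ell_\infty$ is arbitrary, Lemma \ref{l:matrix} gives an $\alpha<\cc$ such that
\begin{equation} \label{equ:rows}
f_\alpha(x)=\sum_{\gamma\in S}\big\langle u(\gamma),x(\gamma)\big\rangle \quad\mbox{ for all } x\in E_S .
\end{equation}
In particular, the $f_\alpha$ separate points, so $E$ is Hausdorff. If $S$ is finite and nonempty, then $E_S$ with the norm $\sum_{\gamma\in S}\|x(\gamma)\|$ is isometric to $\ell_1$, and the inclusion of this Banach space into $E$ is continuous.
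\smallskip

(i) We start with the following claim.
\smallskip

{\em {\bf Claim.} Every Cauchy sequence $(x_n)_n$ in $E$ lies in some $E_S$ with $S$ finite, and converges in the norm of $E_S$.}
\smallskip

{\em Proof of the claim.} Let $S$ be the union of the supports of the $x_n$, and suppose that $S$ is infinite. After passing to a subsequence, we can find for each $n$ a point $\gamma_n$ in the support of $x_n$ which is outside the supports of $x_1,\dots,x_{n-1}$. Since $x_n(\gamma_n)\neq0$, we can choose $u(\gamma_n)\in\ell_\infty$ recursively so that
\[
\sum_{i\leq n}\big\langle u(\gamma_i),x_n(\gamma_i)\big\rangle=n .
\]
Let $u$ vanish on the rest of $S$. As $x_n(\gamma_i)=0$ for $i>n$, the functional from (\ref{equ:rows}) satisfies $f_\alpha(x_n)=n$ for all $n$. This is impossible for a Cauchy sequence.

Thus $S$ is finite. By (\ref{equ:rows}), each norm continuous functional on $E_S$ is the restriction of some $f_\alpha$. So $(x_n)_n$ is weakly Cauchy in the Banach space $E_S$, and Schur's theorem proves the claim.
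\smallskip

By the claim, $E$ is sequentially complete, and each null sequence of $E$ is norm null in some Banach space $E_S$. Every subsequence of it then has a further subsequence with summable norms, whose series converges in $E_S$ and hence in $E$. So $E$ has the property $(K)$.
\smallskip

(ii) By homogeneity, it suffices to find a null sequence in a given open set $U$ with $0\in\overline U$. Put $m_0=0$ and $A_0=\emptyset$. At step $n\in\NN$, first pick
\[
z_n\in U\cap W(n,A_{n-1},1/n).
\]
Then choose $m_n>m_{n-1}$, a finite set $A_n\supseteq A_{n-1}$ and $\e_n>0$ with $z_n+W(m_n,A_n,\e_n)\subseteq U$. Note that $m_n\geq n$. Finally, choose $r_n\in\QQ^{m_n}$ so close to $n\,Tz_n\rs m_n$ that $|r_n(j)|<1$ for $j\leq n$ and $|r_n(j)/n-Tz_n(j)|<\e_n$ for $j\leq m_n$. Then, for every $x\in E$,
\begin{equation} \label{equ:inU}
\mbox{if }\; Tx\rs m_n=r_n/n \;\mbox{ and }\; f_\alpha(x)=f_\alpha(z_n) \mbox{ for all }\alpha\in A_n, \;\mbox{ then } x\in U.
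\end{equation}
Write $r_n=q_{k_n}$. The indices $k_n$ are distinct, because the lengths $m_n$ are distinct.

By Lemma \ref{l:chain}(ii), there is $h\in H$ for which the set
\[
N:=\Big\{n\in\NN: \max_{j\leq m_n}|r_n(j)|\leq h(n)\Big\}
\]
is infinite. Let $n\in N$. Then $|r_n(j)|<1\leq h(j)$ for $j\leq n$, and $|r_n(j)|\leq h(n)\leq h(j)$ for $n<j\leq m_n$. Hence Proposition \ref{p:operators}(i) gives
\begin{equation} \label{equ:interpolation}
T_he_{k_n}\rs m_n=r_n \qquad (n\in N).
\end{equation}

Put $S:=\bigcup_n A_n$. For $\alpha\in S$, let $u(\alpha)$ be the sequence whose $k_n$-th term is $nf_\alpha(z_n)$ for each $n$, and whose other terms are zero. We have $|nf_\alpha(z_n)|<1$ as soon as $\alpha\in A_{n-1}$, so $u(\alpha)\in\ell_\infty$. By Lemma \ref{l:matrix}, there is $\gamma$ with $h_\gamma=h$ and $a(\alpha,\gamma)=u(\alpha)$ for all $\alpha\in S$. Set
\[
x_n:=\tfrac1n\, e_{\gamma,k_n}\qquad (n\in N).
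\]
Then $f_\alpha(x_n)=f_\alpha(z_n)$ for all $\alpha\in S$, and $Tx_n\rs m_n=r_n/n$ by (\ref{equ:interpolation}). So $x_n\in U$ by (\ref{equ:inU}). The sequence $(x_n)_{n\in N}$ tends to zero in the norm of $E_{\{\gamma\}}$, and therefore in $E$.
\smallskip

(iii) For $m\in\NN$, consider the closed convex cone
\[
C_m:=\{x\in E: Tx(j)\geq0 \mbox{ for all } j\geq m\}.
\]
By Proposition \ref{p:operators}(ii), the cones $C_m$ and $-C_m$, $m\in\NN$, cover $E$. It remains to show that $C_m$ contains no set of the form $x+W(p,A,\e)$. We may assume that $p\geq m$. Take $k$ with $q_k=(0,\dots,0,1)\in\QQ^{p+1}$, and use Lemma \ref{l:matrix} to find $\gamma$ with $a(\alpha,\gamma)=0$ for all $\alpha\in A$. The vector $w:=e_{\gamma,k}$ satisfies $f_\alpha(w)=0$ for $\alpha\in A$, and $Tw\rs(p+1)=q_k$ by Proposition \ref{p:operators}(i). Hence the whole line $x+\IR w$ lies in $x+W(p,A,\e)$. But $T(x+tw)(p+1)=Tx(p+1)+t$ is negative for a suitable $t$, so this line is not contained in $C_m$.
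\end{proof}


\section{Baire-type properties which follow from the property $(MK)$} \label{sec:positive}


Both parts of Theorem \ref{t:correct} come from the next lemma on partial sums. By a {\em subsum} of a finite family of vectors we mean the sum of one of its subfamilies, the empty sum being zero.

\begin{lemma} \label{l:hump}
Let closed sets $F_1,F_2,\dots$ cover a tvs $E$. Then every $K$-sequence in $E$ has a subsequence whose partial sums, from some point on, belong to a single set $F_i$.
\end{lemma}

\begin{proof}
Put $V_0=E$. We choose a subsequence $(z_k)_k$ of the given null sequence and closed neighborhoods $V_k$ of zero. At step $k$, take $z_k$ in the interior of $V_{k-1}$, and then take $V_k$ so small that
\begin{enumerate}
\item[(a)] $V_k\cup(z_k+V_k)\subseteq V_{k-1}$;
\item[(b)] $(s+V_k)\cap F_i=\emptyset$ whenever $i\leq k$ and $s\notin F_i$ is a subsum of $z_1,\dots,z_k$.
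\end{enumerate}
By (a) and induction on the number of terms, any finite sum of vectors $z_l$ with distinct indices $l>k$ lies in $V_k$. Choose a convergent subseries $z=\sum_j z_{k_j}$, with partial sums $s_j$, and choose $i$ with $z\in F_i$. Since $V_{k_j}$ is closed, $z\in s_j+V_{k_j}$. By (b), $s_j\in F_i$ whenever $k_j\geq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:correct}]
As $L$ is dense and $\kappa$-Fr\'{e}chet--Urysohn, each open set $U\subseteq E$ with $0\in\overline U$ contains a null sequence from $L$.
\smallskip

(i) Suppose not. Then the closed sets $D_n:=\bigcup_{i\leq n}\overline{F_i-F_i}$ are nowhere dense. In particular $E\neq\{0\}$, so we can fix a nonzero $p\in L$. Choose open sets $O_n\ni p/n$ with $0\notin\overline{O_n}$, and put
\[
U_n:=O_n\setminus(p/n+nD_n).
\]
Each $U_n$ is open and $p/n\in\overline{U_n}$, so zero is in the closure of $\bigcup_nU_n$. Take a null sequence $z_k\in U_{n_k}\cap L$. Since $0\notin\overline{O_n}$ for all $n$, we may assume that $n_1<n_2<\cdots$. The vectors $x_k:=(z_k-p/n_k)/n_k$ form a Mackey null sequence in $L$, hence a $K$-sequence in $E$, and $x_k\notin D_{n_k}$. Subtracting consecutive partial sums in Lemma \ref{l:hump}, we find an $i$ such that $x_k\in F_i-F_i$ for infinitely many $k$. This is a contradiction once $n_k\geq i$.
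\smallskip

(ii) Suppose that $E$ is the union of closed nowhere dense sets $F_1\subseteq F_2\subseteq\cdots$. We choose null sequences $(x_{n,j})_j$ in $L$ by recursion on $n$. Let $S_n$ be the finite set of all subsums of $(x_{i,j})_{i,j<n}$, and take $(x_{n,j})_j$ outside the closed nowhere dense set $(F_n-S_n)\cup\frac1nF_n$.

Apply $(\alpha_4)$ to the null sequences $(nx_{n,j})_j$. We obtain $n_1<n_2<\cdots$ and vectors $y_k:=x_{n_k,j_k}$ such that all $n_ky_k$ are terms of one null sequence. As $n_ky_k\notin F_{n_k}$, no value is repeated infinitely often, and hence $n_ky_k\to0$. So $(y_k)_k$ is Mackey null in $L$, and it is a $K$-sequence in $E$.

Passing to a subsequence, assume that $n_{k+1}>j_k$ for all $k$. Then each subsum $s$ of $y_1,\dots,y_{k-1}$ belongs to $S_{n_k}$, and therefore $s+y_k\notin F_{n_k}$. Thus the partial sums of any subsequence of $(y_k)_k$ eventually leave every $F_i$. This contradicts Lemma \ref{l:hump}.
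\end{proof}

Following Todd and Saxon \cite{TS}, an lcs is {\em unordered Baire-like} if it is not a countable union of nowhere dense absolutely convex sets. Since $F-F=2F$ for an absolutely convex set $F$, Theorem \ref{t:correct}(i) has the following consequence.

\begin{corollary} \label{c:UBL}
An lcs which has a dense $\kappa$-Fr\'{e}chet--Urysohn linear subspace with the relative property $(MK)$ is unordered Baire-like.
\end{corollary}

In this conclusion, absolutely convex sets can be replaced neither by convex sets nor by balanced sets. This is shown by the sets $\pm C_m$ and $C_m\cup(-C_m)$ of Section \ref{sec:example}.

Fr\'{e}chet--Urysohn topological groups have the property $(\alpha_4)$ by \cite[Theorem~4]{Nyikos}. Hence Theorem \ref{t:correct}(ii) shows that Assertion \ref{a:GOR} becomes true when the prefix $\kappa$ is dropped.

\begin{corollary} \label{c:FU}
A tvs which has a dense Fr\'{e}chet--Urysohn linear subspace with the relative property $(MK)$ is Baire.
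\end{corollary}


\section{Consequences for completions and function spaces} \label{sec:consequences}


We finish by reviewing the statements which are deduced from Assertion \ref{a:GOR} in \cite{GOR}.

Sequentially complete lcs are locally complete. So Theorem \ref{t:example} also refutes Corollary~1.11 and Theorem~3.7 of \cite{GOR}, and it answers Problem~3.5 of \cite{GOR} negatively for sequentially complete $\kappa$-Fr\'{e}chet--Urysohn spaces.

On the other hand, Corollary~3.3 and Theorem~3.6 of \cite{GOR} concern Fr\'{e}chet--Urysohn spaces and remain valid by Corollary \ref{c:FU}. Corollary~3.4 of \cite{GOR} is classical. Propositions~6.1 and~6.2 of \cite{GOR}, on spaces of Baire functions, were proved earlier in \cite{Osipov} and \cite{BG}. The proof of Theorem~5.2 of \cite{GOR} applies the Baire property of a completion only to absolutely convex sets, so it is repaired by the next corollary.

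\begin{corollary} \label{c:completion}
If $L$ is a $\kappa$-Fr\'{e}chet--Urysohn lcs, then its completion is unordered Baire-like.
\end{corollary}

\begin{proof}
Let $a_nx_n\to0$ in $L$, where $0<a_n\to\infty$. If $\sum_k1/a_{n_k}<\infty$, then $\sum_k\rho(x_{n_k})<\infty$ for every continuous seminorm $\rho$, so $\sum_kx_{n_k}$ converges in the completion. Thus $L$ has the relative property $(MK)$ in its completion, and Corollary \ref{c:UBL} applies.
\end{proof}

Corollary~3.8 of \cite{GOR} claims that such a completion is even Baire. Our example does not decide this: it carries a weak topology, so its completion is a product of lines. We also neither prove nor disprove the sufficient conditions for the Baire property of $C_k(X)$ stated in Theorem~6.5 and Corollary~6.7 of \cite{GOR}, whose proofs depend on Assertion \ref{a:GOR}. The claim about completions, and the claim about $C_k(X)$ for $k_\IR$-spaces $X$, would follow from a positive answer to the following case of \cite[Problem~3.5]{GOR}.

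\begin{problem}
Is every complete $\kappa$-Fr\'{e}chet--Urysohn lcs a Baire space?
\end{problem}


\end{document}
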